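\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{cons}{Construction}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Non-convexity and universality theorems for symplectic cones of toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The symplectic forms in one deformation class determine a cone in the second cohomology of a closed manifold. By the work of Li and Liu, this cone is convex for K\"ahler surfaces without holomorphic 2-forms. We show that convexity fails in every higher dimension, even for projective toric manifolds. We also show that the affine sections of these cones are universal: any two disjoint compact subsets of $\R^m$ are separated by a section of the symplectic cone of a toric manifold. The examples start from a prism with shaved edges. The corresponding blow-ups can be made symplectically larger than the polytope permits, and then the volume becomes a logarithmically convex function of the class.
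\end{abstract}

\section{Introduction}

A basic problem of symplectic topology is to describe the cohomology classes of symplectic forms on a given closed manifold (see \cite{MS}). For a symplectic manifold $(M,\omega)$ let $\C(M)\subset H^2(M;\R)$ be the set of classes of the forms that can be joined to $\omega$ by a path of symplectic forms. We call it the \emph{symplectic cone}. If $\omega$ is a K\"ahler form, then $\C(M)$ contains the K\"ahler cone. The latter is convex, and by the Khovanskii--Teissier inequalities the volume is logarithmically concave on it.

Holomorphic 2-forms can destroy both properties. On a complex 2-torus or a K3 surface a K\"ahler form $\omega$ can be deformed to $-\omega$, so the symplectic cone is not convex. Karshon \cite{K} used the 4-torus to construct a Duistermaat--Heckman measure that is not log-concave, and Lin \cite{Li} gave further examples based on 4-manifolds with $b^+>1$. Cho \cite{C} used the K3 surface to deform a K\"ahler form on a simply connected threefold to a form without the hard Lefschetz property.

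In complex dimension two there is no other source of non-convexity. A K\"ahler surface with $h^{2,0}=0$ has $b^+=1$. For such manifolds the inflation arguments of Li and Liu \cite{LL} (see also \cite{B}) show that $\C(M)$ is cut out of one half of the light cone by linear inequalities. In particular, it is convex.

This leads to the question whether $\C(M)$ is convex for K\"ahler manifolds with $h^{2,0}=0$ in higher dimensions, or at least for rational or toric ones. We do not know a printed source for the question, nor an earlier counterexample. The answer is negative in a strong sense. Below, $\vol(a)=\int_M a^n$, where $n=\dim_{\mathbb C}M$.

\begin{thm*} Let $m\geq1$.
\begin{enumerate}
\item[1)] For every $n\geq3$ there are a projective toric manifold $M$ of complex dimension $n$ and an affine embedding $a\colon\R^m\to H^2(M;\R)$ that maps the unit sphere into $\C(M)$, while $\vol a(0)<0$. In particular, $\C(M)$ is not convex.
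\item[2)] Every positive continuous function on a cube $D\subset\R^m$ is a uniform limit of functions $\vol a(t)$, where $a$ is an affine map from $D$ to the symplectic cone of a projective toric manifold.
\item[3)] For any disjoint compact sets $P,Q\subset\R^m$ there are a projective toric manifold $M$ and an affine embedding $a\colon\R^m\to H^2(M;\R)$ such that $a(P)\subset\C(M)$ and $\vol a<0$ on $Q$.
\end{enumerate}
\end{thm*}

A class of negative volume does not belong to $\C(M)$. Hence part 3) implies that every finite connected simplicial complex is a retract of a component of a section of some $\C(M)$. In parts 2) and 3) the dimension of $M$ is not bounded.

The proof starts with three parallel spheres in a toric threefold. We move them so that their tubular neighbourhoods meet only in pairs over a surface. Then we separate each pair in the remaining direction, by a lift of the kind used in symplectic folding \cite{LM}. The neighbourhoods are defined by a bending flow \cite{KM}; cuts by flows of this type were used by Woodward \cite{W} to obtain non-K\"ahler actions. Blowing up the spheres gives a log-convex volume function. Next, the asymptotically full ball packings of McDuff and Polterovich \cite{MP} allow us to subtract a constant from a volume function. Together with products, this generates a dense set of functions.

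\section{Volume polynomials}

All ambient manifolds are closed, connected and oriented by their symplectic forms. The circle is $\R/\Z$. The volume of a subset $U$ of a $2n$-manifold is $\int_U\omega^n$. Thus the ball $\{\pi|w|^2\leq r\}\subset\mathbb C^n$ of \emph{capacity} $r$ has volume $r^n$.

Two symplectic manifolds are \emph{deformation equivalent} if some diffeomorphism pulls the second form back to a form that is joined to the first by a path of symplectic forms. Such a diffeomorphism identifies the symplectic cones and preserves $\vol$.

\begin{defn}
Let $P\subset\R^m$. A \emph{family over $P$} is a pair $(M,a)$, where $M$ is a symplectic manifold of real dimension at least $4$ and $a\colon\R^m\to H^2(M;\R)$ is an affine map with $a(P)\subset\C(M)$. Its \emph{volume polynomial} is $t\mapsto\vol a(t)$.
\end{defn}

The volume polynomial is defined on all of $\R^m$ and is positive on $P$. We do not ask for forms that depend continuously on $t$.

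\begin{lem}\label{prod}
Let $(M_1,a_1)$ and $(M_2,a_2)$ be families over $P$ with volume polynomials $V_1$ and $V_2$, and let $c>0$. Then $cV_1$ and $cV_1V_2$ are volume polynomials of families over $P$ on $M_1$ and on $M_1\times M_2$, respectively.
\end{lem}
\begin{proof}
The symplectic cone is invariant under positive scaling, which gives the first claim. A product of two paths of symplectic forms is a path of symplectic forms, so $(M_1\times M_2,a_1+a_2)$ is a family. Its volume polynomial is $\binom{n_1+n_2}{n_1}V_1V_2$, where $2n_i=\dim M_i$. It remains to rescale.
\end{proof}

\section{Toric manifolds and blow-ups}

This section collects standard material; see \cite{D}, \cite{GS}, \cite{Le}, \cite{M} and \cite[Section 7.1]{MS}.

By a \emph{toric manifold} we mean a symplectic $2n$-manifold with an effective Hamiltonian action of $T^n$. By Delzant's theorem it is determined by its moment polytope $\Delta$, and it is a smooth projective toric variety with a K\"ahler form. We use three further facts.
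\begin{itemize}
\item The preimage of a subset of $\Delta$ of Euclidean volume $v$ has volume $n!\,v$.
\item For a fixed normal fan, the K\"ahler class depends linearly on the support numbers of $\Delta$.
\item Delzant's construction is local. If two polytopes have the same intersection with an open half-space, then the preimages of this intersection are symplectomorphic, compatibly with the moment maps.
\end{itemize}

\begin{defn}
Let $Z\subset M$ be a closed connected symplectic submanifold of codimension at least $4$. A \emph{tube of size $b$} around $Z$ is a compact set $\{h\leq b\}$, where $h\geq0$ is a function on a neighbourhood of $Z=h^{-1}(0)$ that generates a circle action. The action must be free outside $Z$, and all its weights on the normal bundle of $Z$ must be equal to $1$.
\end{defn}

For example, an embedded ball of capacity $b$ is a tube of size $b$ around its centre. Tubes of small size always exist. Removing $\{h<b\}$ and collapsing the orbits in $\{h=b\}$ gives the \emph{blow-up of size $b$}. Its form has the class $\pi^*[\omega]-bE$, where $\pi$ is the blow-down map and $E$ is dual to the exceptional divisor. Its volume is the volume of $M$ minus the volume of the tube. Several disjoint tubes can be removed at once.

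Shaving a face of a Delzant polytope, by a hyperplane whose inward normal is the sum of the primitive inward normals of the facets containing the face, is a blow-up along the preimage of that face.

\section{Technique}

\subsection{Moving the centre}

We need the deformation invariance of the blow-up in the following form.

\begin{prop}\label{move}
Let $\omega_s$, $s\in[0,1]$, be a path of symplectic forms on $M$. Let $Z^1_s,\dots,Z^k_s$ be an isotopy of pairwise disjoint closed connected $\omega_s$-symplectic submanifolds of codimension at least $4$. Let $\widetilde M$ be a small blow-up of $(M,\omega_0)$ along all the $Z^j_0$. Suppose that the $Z^j_1$ have pairwise disjoint tubes of sizes $b_j$ in $(M,\omega_1)$. Then the blow-up defined by these tubes is deformation equivalent to $\widetilde M$, and under this equivalence its class is
\[
\pi^*[\omega_1]-\sum_j b_jE_j\in\C(\widetilde M).
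\]
\end{prop}

This is the usual construction carried out with a parameter. First shrink the given tubes. Then join them to the tubes at $s=0$ by a smooth family of small tubes, using the symplectic neighbourhood theorem. The blow-ups form a smooth bundle over an interval, in which the classes $\pi^*\alpha$ and $E_j$ are locally constant. A trivialization of the bundle gives the required path of forms.

In particular, if $M$ is deformation equivalent to a toric manifold, then so is its blow-up at $k$ points. Indeed, one can move each point in turn to a fixed point and shave the corresponding vertex.

\subsection{Removing volume}

The next lemma is a locally uniform version of the observation in \cite{MP} that many equal balls can fill almost all of the volume.

\begin{lem}\label{pack}
Let $\omega$ be a symplectic form on $M^{2n}$ and let $0<c<\vol[\omega]$. There are $k_0$ and a $C^\infty$-neighbourhood of $\omega$ in the space of symplectic forms with the following property. For every $k\geq k_0$, every form in the neighbourhood admits $k$ disjoint embedded closed balls of capacity $(c/k)^{1/n}$.
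\end{lem}
\begin{proof}
Cover $M$, up to a set of measure zero, by finitely many disjoint open sets with Darboux coordinates. Take a fine grid in each of them and shrink its cubes slightly. This gives $J$ disjoint closed cubes, each a product of $n$ squares of the same area $s$, with $Jn!\,s^n>c$. The cubes lie in slightly larger disjoint open cubes, on which closed forms are exact. By Moser's argument, $J$ such disjoint cubes exist for every form close enough to $\omega$.

The interior of a cube is symplectomorphic to a polydisc, which contains $T^n\times(0,s)^n$. For an integer $q\geq1$, divide $[0,s]^n$ into $q^n$ equal cubes, and divide each of them into $n!$ simplices according to the order of the coordinates. Up to $GL_n(\Z)$ and translations, each simplex is the standard simplex with edge $s/q$. The product of $T^n$ and its interior contains a closed ball of any capacity less than $s/q$ (see \cite{T}, \cite{S}).

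Put $r=(c/k)^{1/n}$ and let $q$ be the largest integer less than $s/r$. We obtain
\[
Jn!\,q^n=k\cdot\frac{Jn!\,(qr)^n}{c}
\]
disjoint balls of capacity $r$. Since $qr\to s$ as $k\to\infty$, this number exceeds $k$ for all large $k$.
\end{proof}

\begin{prop}\label{subtract}
Let $(M^{2n},a)$ be a family over a compact set $P$, with volume polynomial $V$. Let $\rho$ be an affine function such that $0<\rho<V^{1/n}$ on $P$. Then, for all large $k$, the map
\[
\tilde a(t)=\pi^*a(t)-k^{-1/n}\rho(t)\,(E_1+\dots+E_k)
\]
defines a family over $P$ on the blow-up of $M$ at $k$ points. Its volume polynomial is $V-\rho^n$. If $a$ is injective, so is $\tilde a$.
\end{prop}
\begin{proof}
Fix $t^0\in P$, a form $\omega$ in the class $a(t^0)$ and in the given deformation class, and a number $c$ with $\rho(t^0)^n<c<V(t^0)$. Choose closed forms $\eta_i$ representing $\partial a/\partial t_i$. For $t$ near $t^0$, the form $\omega+\sum_i(t_i-t^0_i)\eta_i$ is symplectic, lies in the same deformation class and represents $a(t)$; moreover, $0<\rho(t)<c^{1/n}$.

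By Lemma \ref{pack} and Proposition \ref{move}, there are a neighbourhood of $t^0$ and a number $k_0$ such that $\tilde a(t)$ lies in the symplectic cone of the blow-up for all $t$ in the neighbourhood and all $k\geq k_0$. Finitely many of these neighbourhoods cover $P$.

The volume formula follows from $(-E_i)^n=-1$ and the vanishing of mixed products. The last claim holds because $\pi^*$ is injective and its image meets the span of the $E_i$ trivially.
\end{proof}

\subsection{Three tubes}

Let $S^2\subset\R^3$ be the unit sphere, $e_1,e_2,e_3$ the standard basis, and $\sigma$ the invariant area form of total area $1$. For the form $c\sigma$ and a unit vector $e$, the function $\frac c2\langle v,e\rangle$ generates the circle action by rotations about $e$.

\begin{cons}\label{model}
Let $R\geq10$ and $0<\delta\leq\frac14$. On $(S^2)^3$, with points $(v_1,v_2,v_3)$, take the form
\[
\Omega_\delta=(R+\tfrac\delta2)\sigma_1+(R-\tfrac\delta2)\sigma_2+5\sigma_3,
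\]
and put
\[
\mu=\tfrac12\bigl((R+\tfrac\delta2)v_1+(R-\tfrac\delta2)v_2\bigr),\qquad
z=|\mu|,\qquad x=z+\langle\mu,e_3\rangle,\qquad y=\tfrac52\bigl(1+\langle v_3,e_3\rangle\bigr).
\]
Since $z\geq\delta/2>0$, the function $z$ is smooth. Its flow rotates $v_1$ and $v_2$ about $\mu$ with period $1$; this is the bending flow of \cite{KM}. It commutes with simultaneous rotations of $v_1$ and $v_2$. Hence $(x,z,y)$ is the moment map of an action of $T^3$. The action is effective, since it is free wherever $v_1,v_2$ are linearly independent and neither $\mu$ nor $v_3$ is parallel to $e_3$. The polytope is
\[
\tfrac\delta2\leq z\leq R,\qquad 0\leq x\leq 2z,\qquad 0\leq y\leq5.
\]
Define
\[
O=\{z<R\}=\{v_1\neq v_2\},\qquad S=\{v_2=-v_1,\ v_3=-e_3\},\qquad U=\{z+y\leq2\}.
\]
The sphere $S$ is the preimage of the edge $z=\delta/2$, $y=0$, and has area $\delta$. The set $U$ is a tube around $S$, with $h=z-\delta/2+y$. Its size is $2-\delta/2$ and its volume is
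\begin{equation}\label{tube}
6\int_{\delta/2}^2 2z(2-z)\,dz=16-3\delta^2+\tfrac12\delta^3.
\end{equation}
\end{cons}

The projection of $U$ to the third sphere is a disc of area $2-\delta/2$. Three such discs do not fit into a sphere of area $5$, but two do, and this is enough.

\begin{lem}\label{three}
There is $R\geq10$ with the following property. For every $\delta\in(0,\frac14]$ there are symplectomorphisms $\Psi_1,\Psi_2,\Psi_3$ of $((S^2)^3,\Omega_\delta)$ such that
\begin{enumerate}
\item[1)] the tubes $\Psi_j(U)$ lie in $O$ and are pairwise disjoint;
\item[2)] each $\Psi_j(S)$ is isotopic to $S$ through embedded symplectic spheres in $O$.
\end{enumerate}
\end{lem}
\begin{proof}
Indices are taken modulo $3$. Let $g_1$ be the identity, and let $g_2,g_3$ be the rotations through $\pi/2$ about $e_1,e_2$. Denote by $\pm w_{j+2}$ the two fixed points of $g_j^{-1}g_{j+1}$ on $S^2$. These three pairs are distinct: two of them are $\pm e_1$ and $\pm e_2$, and $g_2^{-1}g_3$ fixes neither $e_1$ nor $e_2$. Choose smooth functions $\varphi_j$ on $S^2$ such that
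\[
\varphi_j=\tfrac12\ \text{ near }\pm w_{j+1},\qquad \varphi_j=0\ \text{ near }\pm w_{j+2}.
\]
These choices, and the constants in the estimates below, do not depend on $R$ or $\delta$.

Let $\psi_j^s$, $s\in[0,1]$, be the flow of the Hamiltonian $\frac52\varphi_j(v_1)\langle v_3,e_1\rangle$. It preserves $\varphi_j(v_1)$, $\langle v_3,e_1\rangle$ and $v_2$. It rotates $v_3$ about $e_1$ through the angle $2\pi s\varphi_j(v_1)$. It moves $v_1$ by a distance at most $\mathrm{const}/R$, because the first sphere has area at least $R$. Put
\[
\Psi_j=G_j\circ\psi_j^1,\qquad G_j(v_1,v_2,v_3)=(v_1,g_jv_2,v_3).
\]

On $U$ we have $z\leq2$ and $y\leq2$. Since $2\mu=R(v_1+v_2)+\frac\delta2(v_1-v_2)$, this gives $|v_1+v_2|\leq5/R$ and $\langle v_3,e_3\rangle<0$. Consequently, every point of $\Psi_j(U)$ satisfies
\begin{gather}
|v_2+g_jv_1|\leq\mathrm{const}/R,\label{near}\\
\varphi_j(v_1)=0\ \Rightarrow\ \langle v_3,e_3\rangle<0,\qquad
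\varphi_j(v_1)=\tfrac12\ \Rightarrow\ \langle v_3,e_3\rangle>0.\label{hemi}
\end{gather}
Suppose that a point belongs to $\Psi_j(U)\cap\Psi_{j+1}(U)$. By \eqref{near}, $|g_jv_1-g_{j+1}v_1|\leq\mathrm{const}/R$. For large $R$ the vector $v_1$ is therefore so close to $\pm w_{j+2}$ that $\varphi_j(v_1)=0$ and $\varphi_{j+1}(v_1)=\frac12$. This contradicts \eqref{hemi}, so the tubes are disjoint.

Join the identity to $\Psi_j$ by first running $\psi_j^s$ and then increasing the angle of rotation of $v_2$. At each moment, the image of $U$ satisfies $|v_2+gv_1|\leq\mathrm{const}/R$ for some rotation $g$ through an angle at most $\pi/2$. For such $g$ we have $|v_1+gv_1|\geq\sqrt2$. Hence $v_1\neq v_2$ when $R$ is large, and the image of $U$ stays in $O$. This finishes 1) and proves 2).
\end{proof}

From now on, $R$ is fixed as in Lemma \ref{three}.

\section{Volume formulas}

\subsection{Threefolds}

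\begin{cons}\label{prism}
Take a smooth complete fan in the plane with at least $m$ two-dimensional cones. In each of $m$ such cones $\langle e,f\rangle$ insert the ray $2e+f$. The cone $\langle e,2e+f\rangle$ is smooth. The lattice isomorphism $f\mapsto(1,0)$, $e+f\mapsto(0,1)$ takes $\langle f,2e+f\rangle$ to $\langle(1,0),(-1,2)\rangle$.

Every complete fan in the plane is the normal fan of a polygon. So there is a polygon $\Pi$ that has $m$ corners of the form $\{0\leq x\leq2z\}$ in suitable integral affine coordinates, and whose other corners are smooth. Dilate $\Pi$ until the $m$ triangles $\{0\leq x\leq 2z,\ z\leq R\}$ lie in $\Pi$, are disjoint and meet no other sides. The area $A$ of $\Pi$ is then at least $mR^2$.

For $\delta=(\delta_1,\dots,\delta_m)\in(0,\frac14]^m$, cut off the $i$-th of these corners by the inequality $z\geq\delta_i/2$. The result is a Delzant polygon $\Pi_\delta$ of area $A-\frac14\sum\delta_i^2$. The prisms $\Pi_\delta\times[0,5]$ have a common normal fan. They define K\"ahler forms $\omega_\delta$ on one toric threefold $X=B\times S^2$, and $[\omega_\delta]$ is an affine function of $\delta$.

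Let $C_i\subset B$ be the sphere that corresponds to the $i$-th new side. Fix distinct points $p_1,p_2,p_3$ in the upper hemisphere of $S^2$. Let $N_m$ be a small blow-up of $X$ along the $3m$ holomorphic spheres $C_i\times\{p_j\}$, and let $E_{ij}$ be the exceptional classes.
\end{cons}

\begin{lem}\label{toric}
The manifold $N_m$ is deformation equivalent to a toric threefold.
\end{lem}
\begin{proof}
The facet of the prism over the $i$-th new side is a rectangle. Shave its bottom edge by a very small amount. The facet remains a rectangle, so we can repeat this twice. We do so for every $i$. The operations for different $i$ take place in disjoint regions, and we describe one value of $i$.

Let $X=Y_0,Y_1,Y_2,Y_3$ be the successive toric manifolds. In $Y_l$ the preimage of the rectangle is a symplectic product $C_i\times S^2$. The centre of the next blow-up is $C_i\times\{\text{south pole}\}$. The spheres $C_i\times\{p_j\}$ lie outside all the cuts.

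In $Y_2$, move the south pole to $p_3$. By Proposition \ref{move}, $Y_3$ is deformation equivalent to the blow-up of $Y_2$ along $C_i\times\{p_3\}$. This is the blow-up of $Y_1$ along two disjoint spheres, lying over $p_3$ and over the south pole. In $Y_1$, move the south pole to $p_2$ along a path that avoids $p_3$. In the same way, in $Y_0$, move the south pole to $p_1$, avoiding $p_2$ and $p_3$. We arrive at $N_m$.
\end{proof}

\begin{prop}\label{convex}
The affine map
\[
a(\delta)=\pi^*[\omega_\delta]-\sum_{i=1}^m\bigl(2-\tfrac{\delta_i}2\bigr)(E_{i1}+E_{i2}+E_{i3})
\]
is injective and defines a family on $N_m$ over $(0,\frac14]^m$. Its volume polynomial is
\begin{equation}\label{V}
V_m(\delta)=30A-48m+\frac32\sum_{i=1}^m(\delta_i^2-\delta_i^3).
\end{equation}
On $(0,\frac14]^m$ the Hessian of $\log V_m$ is positive definite, and $|\nabla\log V_m|<1$.
\end{prop}
\begin{proof}
The map is injective because $\delta_i$ is the $\omega_\delta$-area of $C_i$.

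Fix $\delta$. The part of $(X,\omega_\delta)$ over the region $\{z<R\}$ of the $i$-th corner is symplectomorphic to $(O,\Omega_{\delta_i})$, with $C_i\times\{-e_3\}$ corresponding to $S$. Lemma \ref{three} gives $3m$ pairwise disjoint tubes in $X$, three of size $2-\delta_i/2$ for each $i$. The core of the tube with index $(i,j)$ is isotopic to $C_i\times\{p_j\}$ through embedded symplectic spheres.

These $3m$ isotopies may meet each other. However, $2+2+1<6$, so after a small perturbation with fixed ends the spheres are pairwise disjoint at each moment. They remain embedded and symplectic, since these conditions are open. Proposition \ref{move} now gives $a(\delta)\in\C(N_m)$.

The volume of $(X,\omega_\delta)$ is $6\cdot5\cdot(A-\frac14\sum\delta_i^2)$. By \eqref{tube},
\[
\vol a(\delta)=30A-\frac{15}2\sum_i\delta_i^2-3\sum_i\bigl(16-3\delta_i^2+\tfrac12\delta_i^3\bigr),
\]
which is \eqref{V}.

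The Hessian of $V_m$ is diagonal, with entries $3-9\delta_i\geq\frac34$. The partial derivatives $3\delta_i-\frac92\delta_i^2$ lie in $(0,\frac34)$, and $V_m\geq m(30R^2-48)>m$. Thus $\frac34V_m>|\nabla V_m|^2$ and $V_m>|\nabla V_m|$. These are the two remaining claims.
\end{proof}

\subsection{Arbitrary volume functions}

Fix a closed cube $D\subset\R^m$. Let $\mathcal F$ be the set of positive continuous functions on $D$ that are uniform limits of volume polynomials of families over $D$ on toric manifolds. We may equally allow manifolds that are deformation equivalent to toric ones.

\begin{lem}\label{rules}
The set $\mathcal F$ has the following properties.
\begin{enumerate}
\item[1)] It contains all affine functions that are positive on $D$, and it is closed under products.
\item[2)] If $F\in\mathcal F$ and $0<c<\min F$, then $F-c\in\mathcal F$.
\item[3)] It contains $V_1(u)$ for every affine function $u\colon D\to(0,\frac14]$.
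\end{enumerate}
\end{lem}
\begin{proof}
A positive affine function $u$ is the volume of $S^2\times S^2$ with areas $u$ and $\frac12$. Products are given by Lemma \ref{prod}. For 2), apply Proposition \ref{subtract} with the constant $\rho=c^{1/n}$ to volume polynomials close to $F$. Part 3) follows from Lemma \ref{toric} and Proposition \ref{convex}.
\end{proof}

\begin{prop}\label{dense}
Every positive continuous function on $D$ belongs to $\mathcal F$.
\end{prop}
\begin{proof}
Put
\[
\mathcal G=\{g\in C(D)\colon e^g\in\mathcal F\},\qquad
\mathcal L=\{g\in C(D)\colon\lambda g\in\mathcal G\text{ for all }\lambda\in\R\}.
\]
The set $\mathcal G$ is closed under sums and uniform limits. Therefore $\mathcal L$ is a closed linear subspace of $C(D)$, and it contains the constants. By the Weierstrass theorem it suffices to show that $\mathcal L$ contains all polynomials. We use the following observation three times.

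\smallskip
$(*)$ \emph{Let $k\geq1$, and suppose that $\mathcal L$ contains all polynomials of degree less than $k$. Let $\phi$ be smooth near $s\in\R$, and suppose that $\phi(u)\in\mathcal G$ for every affine $u$ whose values on $D$ are close enough to $s$. Then $\lambda\phi^{(k)}(s)u^k\in\mathcal G$ for all $\lambda>0$ and all affine $u$.}
\smallskip

Indeed, let $N$ be a large integer and put $\varepsilon=(\lambda k!/N)^{1/k}$. The function
\[
N\phi(s+\varepsilon u)-N\sum_{j<k}\frac{\phi^{(j)}(s)}{j!}\,\varepsilon^ju^j
\]
belongs to $\mathcal G$. By Taylor's formula it converges uniformly to $\lambda\phi^{(k)}(s)u^k$ as $N\to\infty$.

First take $k=1$, $\phi=\log$ and $s=1$. Since $u$ can be replaced by $-u$, all affine functions belong to $\mathcal L$.

Next take $k=2$, $\phi=\log V_1$ and $s=\frac18$. By Proposition \ref{convex}, $\phi''(s)>0$. Hence $e^{\varepsilon u^2}\in\mathcal F$ for all $\varepsilon>0$ and all affine $u$. By Lemma \ref{r} for $0<\varepsilon<1$, we then have
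\[
\frac{e^{\varepsilon u^2}-(1-\varepsilon)}{\varepsilon}\in\mathcal F.
\]
Letting $\varepsilon\to0$ gives $1+u^2\in\mathcal F$ for every affine $u$.

Finally take $\phi(s)=\log(1+s^2)$, which now satisfies the hypothesis on $\phi$ in $(*)$ at every point. For $k\geq1$,
\[
\phi^{(k)}(s)=2(-1)^{k-1}(k-1)!\,\re\bigl((s+i)^{-k}\bigr).
\]
The argument of $s+i$ runs through $(0,\pi)$, so this derivative takes both signs. Thus, if $\mathcal L$ contains the polynomials of degree less than $k$, then by $(*)$ it contains $u^k$ for every affine $u$. These powers span the polynomials of degree at most $k$. Induction on $k$ completes the proof.
\end{proof}

\section{Sections of symplectic cones}

Proposition \ref{dense} is part 2) of the main theorem. The other two parts are the following statements.

\begin{thm}\label{sphere}
For all $n\geq3$ and $m\geq1$ there are a toric manifold $M^{2n}$ and an affine embedding $a\colon\R^m\to H^2(M;\R)$ such that
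\begin{enumerate}
\item[1)] $a(t)\in\C(M)$ for $|t|=1$;
\item[2)] $\vol a(0)<0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{univ}
For any disjoint compact sets $P,Q\subset\R^m$ there are a toric manifold $M$ and an affine embedding $a\colon\R^m\to H^2(M;\R)$ such that
\begin{enumerate}
\item[1)] $a(t)\in\C(M)$ for $t\in P$;
\item[2)] $\vol a(t)<0$ for $t\in Q$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{sphere}]
Multiply the family of Proposition \ref{convex} by $n-3$ spheres of constant area. The new volume polynomial $V$ is a positive multiple of $V_m$. The function $W=V^{1/n}=\exp(\frac1n\log V)$ is strictly convex on $(0,\frac14]^m$.

Let $\delta^0=(\frac18,\dots,\frac18)$, and let $P$ be the sphere of radius $\frac1{16}$ centred at $\delta^0$. Let $\ell$ be the affine function tangent to $W$ at $\delta^0$. On $P$ we have $\ell<W$ by strict convexity, and $\ell>0$ because $|\nabla\log V|<1$. Choose $\varepsilon>0$ such that $\rho=\ell+\varepsilon$ is still less than $W$ on $P$.

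Proposition \ref{subtract} gives an injective family over $P$ whose volume at $\delta^0$ is
\[
W(\delta^0)^n-(W(\delta^0)+\varepsilon)^n<0.
\]
By Lemma \ref{toric} and the remark after Proposition \ref{move}, the underlying manifold is deformation equivalent to a toric one. It remains to substitute $\delta=\delta^0+t/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
Choose a cube $D\supset P\cup Q$ and a positive continuous function on $D$ that equals $3$ on $P$ and $1$ on $Q$. By Proposition \ref{dense} there is a family over $D$ on a toric manifold whose volume polynomial satisfies $V>2$ on $P$ and $V<2$ on $Q$.

Multiply it by $m$ spheres of areas $1+\varepsilon t_1,\dots,1+\varepsilon t_m$, and rescale so that the volume polynomial becomes $V\prod_i(1+\varepsilon t_i)$. For small $\varepsilon>0$ both inequalities persist, and the affine map is now injective.

Regard the result as a family over $P$ only, and let $2n$ be its dimension. Apply Proposition \ref{subtract} with $\rho=2^{1/n}$. This subtracts $2$ from the volume polynomial and makes it negative on $Q$. The blown-up manifold is again deformation equivalent to a toric one.
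\end{proof}

\begin{cor*}
Every finite connected simplicial complex is a retract of a connected component of an affine section of the symplectic cone of a toric manifold.
\end{cor*}
\begin{proof}
Embed the complex as a subset $P\subset\R^m$, and choose a bounded open neighbourhood that retracts onto $P$. Apply Theorem \ref{univ} with $Q$ the boundary of this neighbourhood. The component of $a^{-1}(\C(M))$ that contains $P$ avoids $Q$. Hence it lies in the neighbourhood and retracts onto $P$.
\end{proof}

\begin{rem*}
For $n=3$ and $m=1$, Theorem \ref{sphere} gives two symplectic forms on a toric threefold, both joined to a K\"ahler form by paths of symplectic forms, whose classes have a sum of negative volume. In particular, they tame no common almost complex structure. By \cite{LL}, the bound $n\geq3$ cannot be improved. Theorem \ref{univ} prescribes a section only on $P\cup Q$; we do not compute any of these cones exactly.
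\end{rem*}

\end{document}
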